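\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}
\setenumerate{label=\rm(\roman*)}

\begin{document}
\title{A linear threshold for generalised spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
Suppose that each $s$-element subset of a matroid $M$ lies in a circuit of size at most $2s$, and each $t$-element subset lies in a cocircuit of size at most $2t$. We prove that if $|E(M)|\ge 10^5\max\{s,t\}$, then $M$ is an $(s,t)$-spike. This bound is optimal up to the constant; the earlier bounds were iterated hypergraph Ramsey numbers. We then prove, for all $t\ge2$ and again with a linear bound, the chain theorem for $(2t-1)$-connected matroids conjectured by Brettell, Campbell, Chun, Grace, and Whittle. We also show that a two-parameter version, conjectured by Brettell and Grace, holds precisely when $\max\{s,t\}\le 2\min\{s,t\}-2$.
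\end{abstract}

\maketitle

\section{Introduction}

For positive integers $s$ and $t$, an \emph{$(s,t)$-spike} is a matroid whose ground set can be split into at least $\max\{s,t\}$ pairs so that any $s$ pairs together form a circuit and any $t$ pairs together form a cocircuit. A $(t,t)$-spike is called a \emph{$t$-spike}, and the $2$-spikes are the familiar tipless spikes.

Large spikes can be recognised from their small circuits and cocircuits. A matroid has the \emph{$(t,2t)$-property} if each $t$-element set lies in a $2t$-element circuit and in a $2t$-element cocircuit. Miller~\cite{miller} showed that a matroid with the $(2,4)$-property and at least $13$ elements is a spike. Brettell, Campbell, Chun, Grace, and Whittle~\cite[Theorem~1.1]{bccgw} found a function $f$ such that each matroid with the $(t,2t)$-property and at least $f(t)$ elements is a $t$-spike, and Brettell and Grace~\cite[Theorem~1.1]{bg} extended this to $(s,t)$-spikes. Both proofs iterate Ramsey's Theorem for hypergraphs, so the bounds they give are towers whose height grows with the parameters.

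We show that the true threshold is linear. Say that a matroid has the \emph{weak $(s,t)$-property} if each $s$-element set lies in a circuit of size at most $2s$, and each $t$-element set lies in a cocircuit of size at most $2t$.

\begin{theorem}\label{main}
If $M$ has the weak $(s,t)$-property and $|E(M)|\ge 10^5\max\{s,t\}$, then $M$ is an $(s,t)$-spike.
\end{theorem}

Together with an example in Section~\ref{sec:ex}, this shows that the least valid value of $f(t)$ satisfies $4t<f(t)\le 10^5t$ for all $t\ge2$. We do not determine the best constant.

The interest in these properties comes from connectivity. Williams~\cite{williams} (see also~\cite{bst}) proved that a $3$-connected matroid with at least $13$ elements and no triangles or triads is either a spike, or has a pair of elements whose deletion or contraction is $3$-connected. A generalisation to $t$-spikes was proposed in \cite[Conjecture~1.3]{bccgw}. We prove it, also with a bound of optimal order.

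\begin{theorem}\label{chain}
There is an absolute constant $K$ such that the following holds for all $t\ge2$. Let $M$ be a $(2t-1)$-connected matroid with $|E(M)|\ge Kt$ and with no circuit or cocircuit of size $2t-1$. Then either $M$ is a $t$-spike, or there is a $t$-element set $X$ for which $M/X$ or $M\ba X$ is $(t+1)$-connected.
\end{theorem}

Brettell and Grace~\cite[Conjecture~1.3]{bg} conjectured that statement (i) below holds for all $s$ and $t$. We find the exact range in which it does.

\begin{theorem}\label{range}
For positive integers $s$ and $t$, the following are equivalent.
\begin{enumerate}
\item Every sufficiently large $(2\min\{s,t\}-1)$-connected matroid $M$, with no circuit of size less than $2s$ and no cocircuit of size less than $2t$, is an $(s,t)$-spike, or has an $s$-element set $X$ with $M/X$ $(s+1)$-connected, or has a $t$-element set $X$ with $M\ba X$ $(t+1)$-connected.
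\item $\max\{s,t\}\le2\min\{s,t\}-2$.
\end{enumerate}
\end{theorem}

For $s\neq t$, our proof of Theorem~\ref{range} uses Ramsey's Theorem, and does not give a linear bound.

As in \cite{bccgw,bg}, we contract a small set to produce many parallel pairs, extract a structure called an echidna from these pairs, and grow it to cover the ground set. The improvement is in the first two steps, which we carry out by random sampling. Section~\ref{sec:thin} contains the counting lemmas, and Section~\ref{sec:ech} deals with echidnas. Theorem~\ref{main} is proved in Section~\ref{sec:weak}, and the positive results on connectivity in Section~\ref{sec:crit}. Section~\ref{sec:ex} gives the examples that show the results are sharp.

\section{Preliminaries}

For undefined terms see Oxley~\cite{oxley}. Throughout, $s$ and $t$ are positive integers, and
\[\ell=\max\{s,t\}.\]
We write $E$ for $E(M)$ and $[m]$ for $\{1,\dots,m\}$, and we often omit the braces around singletons. A \emph{$k$-set} is a set of size $k$. Given disjoint pairs $P_i=\{x_i,y_i\}$ for $i\in[m]$, and $I\subseteq[m]$, we put $P_I=\bigcup_{i\in I}P_i$ and $X_I=\{x_i:i\in I\}$. By \emph{orthogonality} we mean that no circuit meets a cocircuit in exactly one element. The \emph{nullity} of a set $F$ is $|F|-r(F)$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$.

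Recall that $\lambda(A)=r(A)+r(E-A)-r(M)=r(A)+r^*(A)-|A|$. A partition $(A,B)$ of $E$ is a \emph{$k$-separation} if $\lambda(A)<k\le\min\{|A|,|B|\}$, and $M$ is \emph{$n$-connected} if it has no $k$-separation with $k<n$. For disjoint sets $A$ and $B$, let
\[g(A,B)=r(A)+r(B)-r(M).\]
Submodularity gives
\begin{equation}\label{uncross}
g(A\cap A',B\cup B')+g(A\cup A',B\cap B')\le g(A,B)+g(A',B').
\end{equation}
It also shows that if $A\cup B$ is spanning, $A_0\subseteq A$, and $B_0\subseteq B$, then
\begin{equation}\label{local}
0\le r(A_0)+r(B_0)-r(A_0\cup B_0)\le g(A,B).
\end{equation}

We use Ramsey's Theorem~\cite{ramsey} in the following form: if the $j$-subsets of a sufficiently large set are coloured with a fixed number of colours, then some subset of any prescribed size has all its $j$-subsets the same colour.

\section{Heavy sets and thin sets}\label{sec:thin}

\begin{definition}
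A set in a matroid $N$ is \emph{open} if its complement is a flat. A set $T$ is \emph{heavy} if it is contained in an open set of size at most $2|T|$. A set is \emph{thin} if it has no non-empty heavy subset.
\end{definition}

A union of open sets is open, so a union of disjoint heavy sets is heavy. If $T\subseteq F$ is heavy in $N$, then it is heavy in $N|F$. Cocircuits are heavy, so thin sets are coindependent. A closely related notion of thinness, for graphs and binary codes, is studied in~\cite{ogs}.

The exposure procedure in the next proof comes from the sampling lemma of Karger, Klein, and Tarjan~\cite{kkt}; see Karger~\cite{karger} for sampling in matroids.

\begin{lemma}\label{count}
Let $Y$ be a coindependent set in a rank-$k$ matroid $N$, and let $h_j$ be the number of heavy $j$-subsets of $Y$. Then $h_j$ is at most the coefficient of $y^j$ in
\[\Big(1+\frac{3y}{2-9y}\Big)^k.\]
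In particular, for $j\ge1$,
\begin{equation}\label{hj}
h_j\le\sum_{i=0}^j\binom ki\Big(\frac32\Big)^i\frac{(9j/2)^{j-i}}{(j-i)!}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a basis disjoint from $Y$, and let $X$ be a $\frac13$-random subset of $E(N)$. First reveal $U=X\cap B$, and set $I=B-U$ and $W=\emptyset$. Then consider the elements $e$ of $Y$ in turn. If $e\in\cl(I)$, skip $e$. Otherwise reveal whether $e\in X$; add $e$ to $W$ if so, and to $I$ if not.

The set $I$ stays independent, so once $|U|$ elements have been added to it, all later elements are skipped. Thus, given $U$, the variable $|W|$ is stochastically dominated by the number $H$ of heads before the $|U|$th tail, for a coin that shows heads with probability $\frac13$. We have $\Ex[(1+w)^H\mid U]=(2/(2-w))^{|U|}$. Averaging over $U$, we find that $\Ex\binom{|W|}{j}$ is at most the coefficient of $w^j$ in
\[\Big(\frac23+\frac13\cdot\frac2{2-w}\Big)^k=\Big(1+\frac{w}{3(2-w)}\Big)^k.\]

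If $D$ is open and $D\subseteq X$, then $\cl(I)\subseteq E(N)-D$ at all times, so $D\cap Y\subseteq W$. Hence each heavy $j$-subset of $Y$ is contained in $W$ with probability at least $9^{-j}$, and $h_j\le9^j\,\Ex\binom{|W|}j$. Substituting $w=9y$ proves the first assertion. For $j\ge1$, the coefficient in question is $\sum_{i=0}^j\binom ki(\frac32)^i(\frac92)^{j-i}\binom{j-1}{j-i}$, and \eqref{hj} follows.
\end{proof}

\begin{lemma}\label{dense}
If every $t$-set in a rank-$k$ matroid $N$ is heavy, then $|E(N)|\le(5k+11t)/2$.
\end{lemma}

\begin{proof}
Let $m=|E(N)|-k$; we may assume that $m\ge t$. Applying \eqref{hj} to the complement of a basis, and using $\binom ki\le k^i/i!$, we get
\[(m-t)^t\le t!\binom mt\le\Big(\frac{3k}2+\frac{9t}2\Big)^t.\]
So $m\le(3k+11t)/2$.
\end{proof}

\begin{lemma}\label{thin}
If a largest thin set in a rank-$k$ matroid $N$ has size $a$, then $|E(N)|\le5k+18a$.
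\end{lemma}

\begin{proof}
Let $Y$ be the complement of a basis, and let $m=|Y|$. If $T$ is a maximal heavy subset of a set $S\subseteq Y$, then $S-T$ is thin, so $|S-T|\le a$. By Lemma~\ref{count} with $y=\frac19$,
\[\Big(\frac{10}9\Big)^m=\sum_{S\subseteq Y}9^{-|S|}\le\Big(\sum_jh_j9^{-j}\Big)\sum_{i\le a}\binom mi9^{-i}\le\Big(\frac43\Big)^k4^a\Big(\frac{37}{36}\Big)^m.\]
Thus $(\frac{40}{37})^m\le(\frac43)^k4^a$. Since $(\frac{40}{37})^4>\frac43$ and $(\frac{40}{37})^{18}>4$, we have $m\le4k+18a$.
\end{proof}

\section{Echidnas and pre-echidnas}\label{sec:ech}

Following~\cite{bccgw}, a sequence $(P_1,\dots,P_m)$ of disjoint pairs is a \emph{$t$-echidna} of $M$, of \emph{order} $m$, if $P_I$ is a circuit for each $t$-set $I\subseteq[m]$. The pairs are its \emph{spines}. A \emph{$t$-coechidna} of $M$ is a $t$-echidna of $M^*$. The next three lemmas adapt \cite[Section~4]{bccgw} and \cite[Section~3]{bg} to our weaker hypotheses.

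\begin{lemma}\label{nosplit}
If a $t$-coechidna has order at least $3\ell$, then no circuit of size at most $2s$ meets a spine in exactly one element.
\end{lemma}

\begin{proof}
Such a circuit avoids some $t-1$ spines, and these form a cocircuit with any other spine. Now apply orthogonality.
\end{proof}

\begin{lemma}\label{extend}
Let $(P_1,\dots,P_m)$ be an $s$-echidna and a $t$-coechidna, with $m\ge3\ell$, and let $z\in E-P_{[m]}$. Suppose that $X_I\cup z$ lies in a circuit of size at most $2s$ whenever $|I|=s-1$, and that $X_J\cup z$ lies in a cocircuit of size at most $2t$ whenever $|J|=t-1$. Then, for some $z'$, the sequence $(P_1,\dots,P_m,\{z,z'\})$ is an $s$-echidna and a $t$-coechidna.
\end{lemma}

\begin{proof}
Choose such circuits $C_I$ and cocircuits $C_J^*$. By Lemma~\ref{nosplit}, $C_I$ consists of $P_I\cup z$ and at most one further element, which is in no spine. The dual statement holds for $C^*_J$. When $I\cap J=\emptyset$, orthogonality shows that both further elements exist and that they coincide. Any two choices of $I$ are disjoint from a common $J$, and each $J$ is disjoint from some $I$. So the further element is the same for all $I$ and $J$, and we take it to be $z'$.
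\end{proof}

\begin{lemma}\label{finish}
If $M$ has the weak $(s,t)$-property and a $t$-coechidna of order $3\ell$, then $M$ is an $(s,t)$-spike.
\end{lemma}

\begin{proof}
For each $s$-set $I$, Lemma~\ref{nosplit} shows that a circuit of size at most $2s$ containing $X_I$ equals $P_I$. So the coechidna is also an $s$-echidna. Now apply Lemma~\ref{extend} until the spines cover $E$.
\end{proof}

\begin{definition}
A sequence $(P_1,\dots,P_m)$ of disjoint pairs in $E-Z$ is a \emph{pre-echidna over $Z$}, of \emph{order} $m$, if each $P_i$ is a circuit of $M/Z$ and $r_{M/Z}(P_{[m]})=m$.
\end{definition}

Let $Q(Z)$ be the set of elements that lie in a circuit of $M/Z$ of size at most two. Take a basis of $(M/Z)|Q(Z)$ and pair each of its elements with a parallel element. This shows that
\begin{equation}\label{getpre}
\text{$M$ has a pre-echidna over $Z$ of order at least $r(Q(Z))-|Z|$.}
\end{equation}

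\begin{lemma}\label{pairs}
Let $(P_1,\dots,P_m)$ be a pre-echidna over $Z$.
\begin{enumerate}
\item The function $I\mapsto r(P_I)-|I|$ is the rank function of a matroid $N$ on $[m]$, and $r(N)\le|Z|$.
\item If $i\in\cl_N(I)-I$, then $P_i$ is a circuit of $M/P_I$.
\item If $T$ is a thin $t$-set of $N$, and $C^*$ is a cocircuit of $M$ of size at most $2t$ that meets $P_i$ for each $i\in T$, then $C^*=P_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin I$, then neither element of $P_i$ is in $\cl(P_I\cup Z)$, so $r(P_{I\cup i})-r(P_I)\in\{1,2\}$. The function in (i) is submodular and vanishes on $\emptyset$, and $r(P_{[m]})\le|Z|+m$. Parts (i) and (ii) follow.

For (iii), let $I=\{i:P_i\cap C^*=\emptyset\}$, and let $D$ be the open set $[m]-\cl_N(I)$. If $i\in T-D$, then the hyperplane $E-C^*$ contains $P_I$ but not $P_i$, so $P_i\subseteq C^*$ by (ii). Hence $2t\ge|C^*|\ge|D|+2|T-D|$, which gives $|D|\le2|T\cap D|$. So $T\cap D$ is heavy, and therefore empty. Thus $P_T\subseteq C^*$, and equality holds.
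\end{proof}

We call $N$ the \emph{index matroid} of the pre-echidna.

\section{Matroids with the weak $(s,t)$-property}\label{sec:weak}

The next lemma is the main step. It says that if many $s$-subsets of a basis lie in small circuits, then $Q(Z)$ is large for some small set $Z$.

\begin{lemma}\label{key}
Let $B$ be a basis of $M$, let $c=r^*(M)$, let $0<p<1$, and let $u$ be an integer with $s<u\le pc$. Suppose that $|Q(Z)|\le b$ whenever $|Z|\le2u$, and put $\theta=p^2+(b+u)/c$. Let $\mathcal T$ be the family of $s$-subsets of $B$ that lie in a circuit of size at most $2s$. Then
\[|\mathcal T|\le\binom cs\Big(\frac{3\theta u+9s}{2p(u-s)}\Big)^s.\]
\end{lemma}

\begin{proof}
Let $X$ be a $p$-random subset of $B$. Independently, let $(e_1,\dots,e_u)$ be a uniformly random sequence of distinct elements of $E-B$. Let $U=\{e_1,\dots,e_u\}$, and let $\nu$ be the nullity of $X\cup U$.

\begin{sublemma}\label{moments}
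$\Ex\binom\nu i\le(\theta u)^i/i!$ for all $i\ge0$.
\end{sublemma}

\begin{proof}
We reveal $e_1,\dots,e_u$ one at a time, and examine some elements of $B$ to see whether they are in $X$. We maintain a basis $B'$ with $X\subseteq B'$, and a set $Z\subseteq B'$ such that $B'-Z$ consists of unexamined elements of $B$. Initially $B'=B$ and $Z=\emptyset$. At step $j$, let $C$ be the fundamental circuit of $e_j$ with respect to $B'$.

If $C$ has at most one element in $B'-Z$, the step \emph{fails} and nothing changes. Otherwise, we examine two elements $f$ and $f'$ of $C\cap(B'-Z)$. If both are in $X$, the step \emph{fails} and we add them to $Z$. If not, say $f\notin X$, then we replace $f$ by $e_j$ in $B'$, and add $e_j$ and $f'$ to $Z$.

We always have $|Z|\le2u$. A failure of the first kind requires $e_j\in Q(Z)$. Given the previous steps, this has probability at most $\min\{1,b/(c-j+1)\}\le(b+u)/c$. A failure of the second kind has conditional probability at most $p^2$. So any $i$ specified steps all fail with probability at most $\theta^i$. The final basis $B'$ contains $X$, and contains $e_j$ unless step $j$ failed. Hence $\nu$ is at most the number of failures, and $\Ex\binom\nu i\le\binom ui\theta^i$.
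\end{proof}

For each $T\in\mathcal T$, fix a circuit $C_T\supseteq T$ of size at most $2s$. Let $j=|C_T-B|$, so $j\le s$. Since $(u-i)/(c-i)\le p$ for $0\le i<s$, the probability that $C_T\subseteq X\cup U$ is at least
\[p^{2s-j}\prod_{i=0}^{j-1}\frac{u-i}{c-i}\ \ge\ p^s\prod_{i=0}^{s-1}\frac{u-i}{c-i}\ \ge\ \frac{p^s(u-s)^s}{s!\binom cs}.\]
The matroid $(M|(X\cup U))^*$ has rank $\nu$, and $X$ is coindependent in it. If $C_T\subseteq X\cup U$, then $T$ is a heavy subset of $X$ in this matroid. Taking expectations in \eqref{hj} and using \ref{moments}, we obtain
\[|\mathcal T|\,\frac{p^s(u-s)^s}{s!\binom cs}\le\sum_{i=0}^s\frac{(3\theta u/2)^i}{i!}\cdot\frac{(9s/2)^{s-i}}{(s-i)!}=\frac1{s!}\Big(\frac{3\theta u+9s}2\Big)^s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Duality interchanges $s$ and $t$, so we may assume that $r(M)\ge c$, where $c=r^*(M)$. Suppose that $M$ is not an $(s,t)$-spike. By Lemma~\ref{finish}, it has no $t$-coechidna of order $3\ell$.

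Let $u=58s$, and let $Z\subseteq E$ with $|Z|\le2u$. By Lemma~\ref{pairs}(iii) and the weak $(s,t)$-property, the index matroid of a pre-echidna over $Z$ has no thin set of size $3\ell$. By Lemma~\ref{thin}, such a pre-echidna has order at most $10u+54\ell$. So $r(Q(Z))\le12u+54\ell$, by \eqref{getpre}. Applying Lemma~\ref{dense} to $M|Q(Z)$ gives $|Q(Z)|\le b$, where $b=30u+141\ell$. Note that $b+u\le2000\ell$.

Lemma~\ref{dense}, applied to $M^*$, gives $c\ge(2|E|-11s)/5\ge3u$. We may therefore use Lemma~\ref{key} with $p=\frac13$ and $\theta\le\frac19+2000\ell/c$. Here $\mathcal T$ contains every $s$-subset of the basis, and $\binom{r(M)}s/\binom cs\ge(r(M)/c)^s$. Hence
\[\frac{r(M)}c\le\frac{174\theta+9}{38}\le\frac34+\frac{10^4\ell}{c}.\]
As $c\le r(M)$, it follows that $r(M)\le4\cdot10^4\ell$. Thus $|E|\le8\cdot10^4\ell$, a contradiction.
\end{proof}

Theorem~\ref{main} and Lemma~\ref{nosplit} also give a linear bound for the finiteness result \cite[Corollary~3.4]{bccgw}.

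\begin{corollary}
If each $t$-set of $M$ lies in a circuit of size less than $2t$ and in a cocircuit of size at most $2t$, then $|E(M)|<10^5t$.
\end{corollary}

\section{Critical matroids}\label{sec:crit}

In this section $\kappa=2\min\{s,t\}-2$, and in all the lemmas we assume that $s,t\ge3$ and $\ell\le\kappa$. In particular, $2s\ge t+2$ and $2t\ge s+2$.

\begin{definition}
A matroid $M$ is \emph{$(s,t)$-critical} if it is $(\kappa+1)$-connected, its circuits have size at least $2s$, its cocircuits have size at least $2t$, there is no $s$-set $X$ with $M/X$ $(s+1)$-connected, and there is no $t$-set $X$ with $M\ba X$ $(t+1)$-connected.
\end{definition}

Throughout the section, $M$ is $(s,t)$-critical. Thus $M^*$ is $(t,s)$-critical.

\subsection*{Deletable sets}

Let $X\subseteq E$ with $|X|\le t$. If $(C,D)$ is a partition of $E-X$ with $|C|,|D|\ge t$ and $g(C,D)\le t-1$, we call $C$ and $D$ complementary \emph{sides} of $X$. If $X$ has no side, it is \emph{deletable}. A set is \emph{contractible} if it is deletable in $M^*$, where $s$ takes the role of $t$.

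\begin{lemma}\label{sides}
The empty set is deletable, and no $t$-set is deletable. Moreover, if $C$ is a side of $X$, then the following hold.
\begin{enumerate}
\item If $C$ is independent, then $|X|=t$ and $X$ lies in a $2t$-element cocircuit.
\item If $C$ is dependent, then $|C|\ge2t+1-|X|$.
\item If $x\in X$ and $X-x$ is deletable, then $x\notin\cl(C)$.
\end{enumerate}
In particular, each side of a single element has size at least $2t$.
\end{lemma}

\begin{proof}
As $\kappa\ge t$, the empty set is deletable. A set $X$ with $|X|\le t$ is coindependent, so every partition $(C,D)$ of $E-X$ satisfies
\begin{equation}\label{gform}
g(C,D)=\lambda_{M\ba X}(C)=r(C)-|C|+r^*(C\cup X)-|X|.
\end{equation}
When $|C|<t$, this equals $|C|$. So the parts of any $k$-separation of $M\ba X$ with $k\le t$ are sides of $X$. Hence no $t$-set is deletable.

Let $C$ be a side of $X$. Then $r(C)\ge t>g(C,D)$, so \eqref{gform} shows that $C\cup X$ is codependent. Thus $r^*(C\cup X)\ge2t-1$. If $C$ is independent, then \eqref{gform} gives $r^*(C\cup X)\le t-1+|X|$. So $|X|=t$, and every $2t$-subset of $C\cup X$ is a cocircuit. If $C$ is dependent, then $r(C)\ge2s-1\ge t+1$, and \eqref{gform} gives (ii). Finally, if $x\in X\cap\cl(C)$, then $C\cup x$ is a side of $X-x$.
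\end{proof}

The next lemma is an analogue of theorems of Mader~\cite{mader} for graphs and Lemos~\cite{lemos} for $3$-connected matroids. It is proved by the standard device of uncrossing a smallest side.

\begin{lemma}\label{atom}
Let $X$ be deletable, and let $O$ be a circuit disjoint from $X$. Then there is some $x\in O$ such that $X\cup x$ is deletable or has a side of size less than $2t$.
\end{lemma}

\begin{proof}
Suppose not. Choose $x\in O$ and complementary sides $A,B$ of $X\cup x$ with $|A|$ minimum. As $x\notin\cl(B)$, there is some $z\in O\cap A$. Let $A',B'$ be complementary sides of $X\cup z$, with $x\in B'$. From $|A|\le|B'|$ and $|A|\le|A'|$ we get
\[|B\cap B'|\ge|A\cap A'|\quad\text{and}\quad|B\cap A'|>|A\cap B'|.\]
Since $|A|\ge2t$, one of $A\cap A'$ and $A\cap B'$ has at least $t$ elements.

Suppose that $|A\cap A'|\ge t$. Then $(A\cup A'\cup x,B\cap B')$ partitions $E-X$ into sets of size at least $t$. As $X$ is deletable, $g(A\cup A',B\cap B')\ge t-1$. By \eqref{uncross}, $g(A\cap A',B\cup B')\le t-1$. So $A\cap A'$ is a side of $X\cup z$, contrary to the choice of $A$.

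Suppose that $|A\cap B'|\ge t$. Then $(A\cup B',B\cap A')$ partitions $E-X$ into sets of size at least $t$, so $g(A\cup B',B\cap A')\ge t$. By \eqref{uncross}, $g(A\cap B',B\cup A')\le t-2$, and hence $g(A\cap B',B\cup A'\cup z)\le t-1$. So $A\cap B'$ is a side of $X\cup x$, again contrary to the choice of $A$.
\end{proof}

When $t\le s$, a side of size less than $2t$ is independent. So the last two lemmas have the following consequence.

\begin{corollary}\label{game}
\leavevmode
\begin{enumerate}
\item Every circuit contains a deletable element.
\item Suppose that $t\le s$ and $X$ is deletable. Then each circuit disjoint from $X$ has an element $x$ such that $X\cup x$ is deletable if $|X|<t-1$, and lies in a $2t$-element cocircuit if $|X|=t-1$.
\end{enumerate}
\end{corollary}

From now on, let $d=23$ if $s=t$, and let $d=3\ell$ otherwise.

\begin{lemma}\label{dense2}
Every set $F\subseteq E$ satisfies $|F|\le d(r(F)+\ell)$.
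\end{lemma}

\begin{proof}
Let $S$ be any set of nullity at least $t$. Starting from the empty set, apply Lemma~\ref{atom} repeatedly to circuits in $S$. Since no $t$-set is deletable, we reach a deletable set $X\subseteq S$ and an element $x\in S-X$ such that $X\cup x$ has complementary sides $C,D$ with $|C|<2t$. As $x\notin\cl(D)$, the element $x$ lies in a cocircuit of size less than $3t$. Removing this cocircuit from $S$ lowers its rank. By induction on rank, $|F|\le3t\,r(F)+t$ for every $F$.

If $s=t$, then $X\cup x$ is a heavy $t$-set, by Lemma~\ref{sides}(i). So each thin set of $M|F$ has nullity less than $t$, and hence size less than $r(F)+t$. Lemma~\ref{thin} now gives $|F|\le23r(F)+18t$.
\end{proof}

\subsection*{Finding echidnas}

\begin{lemma}\label{findpre}
There is a number $K_0$, depending only on $d$, such that if $s\le t$ and $|E|\ge K_0\ell$, then $M$ has a pre-echidna of order at least $|E|/K_0$ over a set of size at most $K_0\ell$.
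\end{lemma}

\begin{proof}
Let $n=|E|$, and assume throughout that $n/\ell$ is large in terms of $d$. Given a contractible set $X$, call $x\in E-X$ \emph{allowed} if $X\cup x$ is contractible, or is an $s$-set lying in a $2s$-element circuit. By the dual of Corollary~\ref{game}(ii), $X$ and the allowed elements together meet every cocircuit, so they span $M$. By Lemma~\ref{dense2}, at least $n/d-2\ell$ elements are allowed.

Let $L=\lfloor n/(4d^2)\rfloor$. Choose $e_1,\dots,e_L$ in turn, each uniformly from outside the closure of its predecessors. This closure has at most $n/(4d)+d\ell$ elements. So, for any contractible set, the next element is allowed with probability at least $1/(2d)$. Hence the elements in any $s$ specified positions lie in a $2s$-element circuit with probability at least $(2d)^{-s}$. Put $p=1/(128d^3)$. Then some basis has at least
\[\binom Ls(2d)^{-s}\ge\frac{(8pn)^s}{s!}\]
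$s$-subsets that lie in $2s$-element circuits.

Let $u=9s/p^2$, let $c=r^*(M)$, and let $b$ be the maximum of $|Q(Z)|$ over all $Z$ with $|Z|\le2u$. By the dual of Lemma~\ref{dense2}, $u\le pc$. Since $\binom cs\le c^s/s!$ and $u\ge2s$, Lemma~\ref{key} gives
\[8pn\le c\,\frac{3\theta u+9s}{pu}=4pc+\frac{3(b+u)}p.\]
Therefore $b\ge p^2n-u$. By Lemma~\ref{dense2} and \eqref{getpre}, there is a pre-echidna of order at least $(p^2n-u)/d-\ell-2u$ over a set of size at most $2u$. As $p$ and $u/s$ depend only on $d$, the lemma follows.
\end{proof}

\begin{lemma}\label{findco}
Let $k$ and $a$ be positive integers, and let $(P_1,\dots,P_m)$ be a pre-echidna over a set of size at most $k$. If $m$ is large enough in terms of $k$, $a$, and $t$, then some $a$ of the pairs form a $t$-coechidna. When $s=t$, it suffices that $m\ge23(k+a+t)$.
\end{lemma}

\begin{proof}
Let $N$ be the index matroid. As $r(N)\le k$, the union of any $k+1$ pairs contains a circuit.

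First suppose that $s=t$ and $m\ge23(k+a+t)$. By Lemma~\ref{thin}, $N$ has a thin set $S$ of size $k+a+t$. Apply Corollary~\ref{game}(ii) $t-1$ times, each time to a circuit in the union of the pairs indexed by $S$ from which no element has yet been chosen. This gives a $(t-1)$-set $T\subseteq S$ and a deletable set consisting of one element of $P_i$ for each $i\in T$. Let $S'$ be the set of $i\in S-T$ for which $P_{T\cup i}$ is a cocircuit. By Corollary~\ref{game}(ii) and Lemma~\ref{pairs}(iii), $S'$ meets every $(k+1)$-subset of $S-T$. So $|S'|\ge a$.

Let $J$ be a $t$-subset of $S'$. None of the $t$ cocircuits $P_{T\cup i}$ with $i\in J$ lies in the union of the others, so $r(E-P_{T\cup J})\le r(M)-t$. As $S$ is thin, $[m]-S$ spans $N$. By Lemma~\ref{pairs}(ii), adding back each pair indexed by $T$ raises the rank by at most one. So $r(E-P_J)<r(M)$. Thus $P_J$ contains a cocircuit and, having size $2t$, is one. This settles the case $s=t$.

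In the general case we pass several times to a subfamily, which we relabel as $(P_1,\dots,P_m)$, keeping $m$ large. By Ramsey's Theorem we may assume that $N$ is uniform. Then, by Lemma~\ref{pairs}(ii),
\begin{equation}\label{spans}
\text{a set containing $k$ pairs and an element of $P_i$ spans $P_i$.}
\end{equation}
By Corollary~\ref{game}(i), after discarding at most $k$ pairs we may label $P_i=\{x_i,y_i\}$ so that each $x_i$ is deletable. By Ramsey's Theorem we may also assume that, for $|I|\le t$, whether $X_I$ is deletable depends only on $|I|$, and likewise whether $P_I$ is a cocircuit.

Suppose, for a contradiction, that $P_I$ is not a cocircuit when $|I|=t$. By \eqref{spans}, no such $X_I$ lies in a $2t$-element cocircuit. Let $j$ be the least value of $|I|$ for which $X_I$ is not deletable, so $2\le j\le t$. For a $j$-set $I$, Lemma~\ref{sides} shows that each side of $X_I$ has size at least $2t+1-j$ and spans no element of $X_I$.

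Let $C,D$ be complementary sides of $X_I$, and let $J$ index the pairs that meet both. Then $P_J\cap C$ and $P_J\cap D$ are independent, and $r(P_J)\le|J|+k$. So $|J|<k+t$, by \eqref{local}. Hence one of the sides contains $k$ pairs. Choose complementary sides $C_I,D_I$ such that $D_I$ contains $k$ pairs and $C_I$ is minimal. By \eqref{spans}, $y_i\in C_I$ for each $i\in I$, and hence $C_I$ contains fewer than $k$ pairs. So $C_I$ meets fewer than $2k+t$ pairs $P_i$ with $i\notin I$.

Colour each $(j+1)$-set $I'=\{i_0<\dots<i_j\}$ with the set of $h$ for which $P_{i_h}$ meets $C_{I'-i_h}$. By the bound just obtained, a large monochromatic set has the empty colour. So we may assume that $C_I\cap P_{[m]}=\{y_i:i\in I\}$ for every $j$-set $I$.

\begin{sublemma}\label{near}
If $I$ and $J$ are $j$-sets that meet, then $|C_I\cap C_J|>\min\{|C_I|,|C_J|\}-t$.
\end{sublemma}

\begin{proof}
By \eqref{uncross},
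\[g(C_I-C_J,D_I\cup C_J)+g(C_J-C_I,D_J\cup C_I)\le2t-2.\]
If both differences have size at least $t$, then $C_I-C_J$ is a side of $X_I$, or $C_J-C_I$ is a side of $X_J$. Since $C_I$ meets $C_J$, this contradicts minimality.
\end{proof}

\begin{sublemma}\label{far}
If $I_0,\dots,I_t$ are distinct $j$-sets containing a common $(j-1)$-set $H$, then two of the sets $C_{I_h}$ share fewer than $t$ elements.
\end{sublemma}

\begin{proof}
Suppose not. Let $U_h=\bigcup_{i\le h}C_{I_i}$ and $V_h=\bigcap_{i\le h}D_{I_i}$. For $h\ge1$, the sets $U_{h-1}\cap C_{I_h}$ and $V_{h-1}\cup D_{I_h}$ partition $E-X_H$, and both have size at least $t$. As $X_H$ is deletable, $g$ takes a value of at least $t$ on this partition. So $g(U_h,V_h)\le g(U_{h-1},V_{h-1})-1$, by \eqref{uncross}, and hence $g(U_t,V_t)<0$. However, $E-(U_t\cup V_t)$ consists of $j+t\le2t$ of the elements $x_i$, so it contains no cocircuit. This contradicts \eqref{local}.
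\end{proof}

By \ref{near} and \ref{far}, some $j$-set $J$ has $|C_J|<2t$. Choose a $(j-1)$-set $H$ with $|H\cap J|=1$. Since $m$ is large, there are $t+1$ indices $i\notin H\cup J$ for which $C_{H\cup i}\cap C_J$ is the same set $W$. By \ref{near}, $|W|\ge t+2-j$. These $t+1$ sides also contain the $j-2$ elements $y_h$ with $h\in H-J$, none of which is in $W$. So they have $t$ elements in common, contradicting \ref{far}.
\end{proof}

\subsection*{From echidnas to spikes}

\begin{lemma}\label{finish2}
If $M$ has an $s$-echidna of order $5\ell$ that is also a $t$-coechidna, then $M$ is an $(s,t)$-spike.
\end{lemma}

\begin{proof}
Let $(P_1,\dots,P_m)$ be both an $s$-echidna and a $t$-coechidna, with $m$ maximum, and let $R=E-P_{[m]}$. We must show that $R=\emptyset$.

If $|J|=s+t-1$, then $r(P_J)\le|J|+s-1$, while each transversal of these spines is independent by orthogonality. So, by \eqref{local}, fewer than $s+t-1$ spines meet both of two complementary sides. As $m\ge5\ell$, one of any two complementary sides contains $\ell$ spines.

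\begin{sublemma}\label{zgood}
If $z\in R$ is deletable and $|I|=t-1$, then $X_I\cup z$ lies in a $2t$-element cocircuit.
\end{sublemma}

\begin{proof}
Let $C,D$ be complementary sides of $X_I\cup z$, where $D$ contains $\ell$ spines, and let $h=|C\cap P_I|$. By orthogonality, the elements of $C\cap P_I$ are coloops of $M|C$, so $r(C-P_I)=r(C)-h$. Also $P_i\subseteq\cl(D\cup y_i)$ for $i\in I$, so $r(D\cup P_I)\le r(D)+h$. Thus $g(C-P_I,D\cup P_I)\le t-1$. As $z$ is deletable, $|C-P_I|<t$. So $C-P_I$ is independent, and hence so is $C$. Now apply Lemma~\ref{sides}(i).
\end{proof}

The sides of a single element have size at least $2t$, so they give rise to a $(t+1)$-separation of $M$. Hence every element is deletable if $t<\kappa$. Dually, every element is contractible if $s<\kappa$.

By duality we may assume that $s\le t$. Then $s<2s-2=\kappa$, so every element is contractible. By \ref{zgood} and its dual, Lemma~\ref{extend}, and the choice of $m$, no element of $R$ is deletable. So $R$ is independent, by Corollary~\ref{game}(i). Suppose that $z\in R$. Then $t=\kappa=2s-2$.

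Let $I$ be any $(s-1)$-set. By the dual of \ref{zgood} and Lemma~\ref{nosplit}, for each $w\in R$ there is some $w'\in R-w$ such that $P_I\cup\{w,w'\}$ is a circuit. Moreover, $R\cup X_I$ is independent by orthogonality. So
\[|R|+s-1\le r(R\cup P_I)\le2(s-1)+|R|/2,\]
and $|R|\le2s-2=t$.

Choose complementary sides $C,D$ of $z$ such that $D$ contains $\ell$ spines and $C$ is minimal. By Lemma~\ref{sides}, $|C|\ge2t$ and neither side spans $z$. No spine meets both sides, since its element in $C$ would lie in $\cl(D)$ and could be moved to $D$. As $|C-R|\ge2s-2$, there are $(s-1)$-sets $I$ and $J$ with $P_I\subseteq C$ and $P_J\subseteq D$. Let $P_I\cup\{z,z'\}$ be a circuit, where $z'\in R-z$. Then $z'\in D$, since $z\notin\cl(C)$. Now
\[z\in\cl(P_I\cup z')\subseteq\cl(X_I\cup P_J\cup z').\]
By orthogonality, no circuit in $X_I\cup P_J\cup\{z,z'\}$ meets $X_I$. So $z\in\cl(P_J\cup z')\subseteq\cl(D)$, a contradiction.
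\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain}, and that {\rm(ii)} implies {\rm(i)} in Theorem~\ref{range}]
If $\ell\le\kappa$ and $\min\{s,t\}\le2$, then $s=t=2$. This case of both theorems is the result of Williams stated in the introduction, so assume that $s,t\ge3$. A $(2t-1)$-connected matroid with at least $4t-4$ elements has no circuit or cocircuit of size less than $2t-1$. It therefore suffices to show that a large $(s,t)$-critical matroid $M$ is an $(s,t)$-spike, with a linear bound when $s=t$. By duality, assume that $s\le t$.

By Lemmas~\ref{findpre} and~\ref{findco}, if $|E|$ is large enough, then $M$ has a $t$-coechidna of any prescribed order $a$. Let $Z$ be the union of $t-1$ of its spines. The other spines are circuits of $M^*/Z$. By the dual of Lemma~\ref{dense2}, their union has rank at least $2a/d-3\ell$ in $M^*/Z$, so at least this many of them form a pre-echidna of $M^*$ over $Z$. If $a$ is large enough, then Lemma~\ref{findco}, applied to $M^*$ with $k=2t$, shows that $5\ell$ of these spines form an $s$-echidna of $M$. By Lemma~\ref{finish2}, $M$ is an $(s,t)$-spike.

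When $s=t$, both $d$ and $K_0$ are absolute constants. The argument then needs only
\[2a/d-3t\ge23\cdot8t\quad\text{and}\quad|E|\ge23K_0\big(\lceil K_0t\rceil+a+t\big),\]
which gives a bound linear in $t$.
\end{proof}

\section{Examples}\label{sec:ex}

We use the standard description of paving matroids \cite[Section~2.1]{oxley}. If $k\ge2$, and $\mathcal H$ is a non-empty family of proper subsets of $E$, each of size at least $k$ and pairwise meeting in at most $k-2$ elements, then $\mathcal H$ is the family of dependent hyperplanes of a rank-$k$ paving matroid on $E$.

Observe also that if $|E|\ge3t$ and a $t$-set $X$ lies in a $2t$-element cocircuit $C^*$, then $(C^*-X,E-C^*)$ is a $t$-separation of $M\ba X$.

\subsection*{Lower bounds}

For $t\ge2$, the matroid $U_{2s-1,2s+2t-3}$ has the weak $(s,t)$-property and an odd number of elements. With its dual, it shows that Theorem~\ref{main} is optimal up to the constant. The next lemma does the same for the $(t,2t)$-property and for Theorem~\ref{chain}. The use of zero-sum sets is due to Graham and Sloane~\cite{gs}.

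\begin{lemma}
For each $t\ge2$, some $(2t-1)$-connected matroid on $4t$ elements has the $(t,2t)$-property, has no circuit or cocircuit of size less than $2t$, and is not a $t$-spike.
\end{lemma}

\begin{proof}
Take the rank-$2t$ paving matroid on $\mathbb Z_{4t}$ whose dependent hyperplanes are the $2t$-sets with sum $0$. These are its $2t$-element circuits, and its $2t$-element cocircuits are the $2t$-sets with sum $2t$. Smaller sets are independent and coindependent, which implies that the matroid is $(2t-1)$-connected.

Every $t$-set extends to a $2t$-set with any prescribed sum. Indeed, after adding $t-2$ arbitrary elements, $2t+2$ elements remain. For any $\sigma$, the map $x\mapsto\sigma-x$ has at most $2t+1$ orbits, so two of the remaining elements sum to $\sigma$. This gives the $(t,2t)$-property.

If the matroid were a $t$-spike, then all its pairs would have the same sum $\sigma$, with $t\sigma=0$. Then $\sigma=2x$ for some $x$, and $x$ would be paired with itself.
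\end{proof}

\subsection*{The range of the chain theorem}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} in Theorem~\ref{range}]
Suppose that (ii) fails. By duality, assume that $s\ge2t-1$. Take any $m>2s+4t$, and let $E$ be the union of two disjoint copies $H_1$ and $H_2$ of $\mathbb Z_m$. Let $\mathcal H$ consist of $H_1$, $H_2$, and, if $t\ge2$, all sets with sum $0$ that have exactly $t$ elements in each copy. Distinct members of $\mathcal H$ share at most $2t-2$ elements. Let $N$ be the corresponding rank-$2t$ paving matroid, and let $M=N^*$.

The cocircuits of $M$ have size at least $2t$. Its circuits have size at least $m>2s$, so $M$ is not an $(s,t)$-spike. If $|A|\le2t-2$, then $E-A$ spans $N$, so $\lambda(A)=|A|$. If $|A|,|E-A|\ge2t-1$, then $\lambda(A)\ge2(2t-1)-2t=2t-2$. So $M$ is $(2t-1)$-connected.

Every $t$-set $X$ lies in a $2t$-element circuit of $N$. This is clear for $t=1$. For $t\ge2$, extend $X$ to a $(2t-2)$-set with at most $t$ elements in each copy. There are $m$ ways to choose two more elements from the required copies so that the total is $0$, and at most $4t-2$ of them repeat an element. Hence $X$ lies in a $2t$-element cocircuit of $M$, and $M\ba X$ is not $(t+1)$-connected.

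Finally, $\lambda(H_1)=2t-2\le s-1$. So, for every $s$-set $X$, the partition $(H_1-X,H_2-X)$ is an $s$-separation of $M/X$. Since $m$ can be arbitrarily large, (i) fails.
\end{proof}

\end{document}
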